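\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem*{cnjctr}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\GEH}{\mathrm{GEH}}

\begin{document}
\title{3-tuples have at most 2, 2 and 3 prime factors infinitely often}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that for any admissible triple of integer linear functions there are infinitely many $n$ at which two of the functions have at most 2 prime factors and the remaining one has at most 3. This strengthens Maynard's theorem that their product has at most 7 prime factors infinitely often. Under the generalised Elliott--Halberstam conjecture we lower the bound for the product from 6 to 5. The proof uses a separate Selberg sieve weight for each function and joins the three weights by Cauchy's inequality.
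\end{abstract}
\maketitle

\section{Introduction}
Let
\begin{equation}
L_i(x)=a_ix+b_i,\qquad 1\le i\le k,
\end{equation}
be distinct linear functions with integer coefficients and $a_i>0$. They form an \textit{admissible} $k$-tuple if no prime divides $\Pi(n)=L_1(n)\cdots L_k(n)$ for every integer $n$. The central problem about such tuples is the following.

\begin{cnjctr}[Prime $k$-tuples Conjecture]
The members of an admissible $k$-tuple are simultaneously prime at infinitely many integers.
\end{cnjctr}

The usual approximation is to prove that $\Omega(\Pi(n))\le r_k$ infinitely often, where $\Omega$ counts prime factors with multiplicity. Chen \cite{Chen} obtained $r_2=3$. Porter \cite{Porter} obtained $r_3=8$, and Maynard \cite{Maynard3} reduced this to $r_3=7$ by combining sieves of dimensions two and three. Lewulis \cite{Lewulis1,Lewulis2} gave other proofs that $r_3=7$ is permissible, and improved several of the bounds of \cite{MaynardK} for larger $k$. Under the generalised Elliott--Halberstam conjecture the best value known is $r_3=6$, due to Sono \cite{Sono} (see \cite[Table A]{Lewulis2}).

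One can also ask how the prime factors are shared between the functions. Heath-Brown \cite{HeathBrown} and Ho and Tsang \cite{HoTsang} studied this through the sum $\sum_i\tau(L_i(n))$, where $\tau$ is the divisor function. Goldston, Graham, Pintz and Y\i ld\i r\i m \cite{GGPY} showed that two members of an admissible triple are infinitely often both products of two primes. Heath-Brown and Li \cite{HeathBrownLi} found infinitely many primes $p$ with $\Omega(p+2)\le2$ and $\Omega(p+6)\le76$, and the number 76 has since been lowered (see for instance \cite{Cai}). None of these results recovers the total of 7. Our aim is to bound the functions individually while keeping that total.

\section{Main Results}
\begin{thrm}\label{thrm:Main}
Let $\{L_1,L_2,L_3\}$ be admissible. For infinitely many $n$, two of the numbers $L_1(n)$, $L_2(n)$, $L_3(n)$ have at most $2$ prime factors and the other has at most $3$.

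More precisely, there is an absolute constant $\delta>0$ such that for all large $N$ there are $\gg N/(\log N)^3$ such $n\in(N,2N]$ for which $\Pi(n)$ is square-free and has all its prime factors larger than $N^\delta$.
\end{thrm}

Implied constants may depend on the tuple throughout. Up to order, Maynard's theorem allows seven prime factors to be divided as $(1,1,5)$, $(1,2,4)$, $(1,3,3)$ or $(2,2,3)$. Theorem \ref{thrm:Main} removes the first three possibilities, and also $(1,1,4)$. In particular it gives $\sum_i\tau(L_i(n))\le16$ infinitely often. We cannot prescribe which function is allowed three prime factors, and we have not been able to prove $r_3=6$ unconditionally.

The method does lower the conditional value of $r_3$. Following \cite[Claim 2.6]{Polymath}, let $\GEH[\vartheta]$ be the assertion that for all fixed $A,\epsilon>0$
\[
\sum_{q\le N^\vartheta}\max_{(a,q)=1}\Biggl|\sum_{m\equiv a\ (\mathrm{mod}\ q)}(\alpha*\gamma)(m)-\frac1{\phi(q)}\sum_{(m,q)=1}(\alpha*\gamma)(m)\Biggr|\ll\frac{N}{(\log N)^A}.
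\]
Here $\alpha,\gamma$ are any sequences of size $\ll(\tau(m)\log N)^{O(1)}$ supported on $[M,2M]$ and $[M',2M']$, where $M,M'\ge N^\epsilon$ and $MM'\asymp N$, such that $\gamma$ satisfies the Siegel--Walfisz condition. For $\vartheta<1/2$ this is a theorem of Motohashi \cite{Motohashi} (see \cite[Theorem 2.8]{Polymath}). The generalised Elliott--Halberstam conjecture, $\GEH$, asserts it for all $\vartheta<1$.

\begin{thrm}\label{thrm:GEH}
Assume $\GEH$, and let $\{L_1,L_2,L_3\}$ be admissible. For all large $N$ there are $\gg N/(\log N)^3$ integers $n\in(N,2N]$ with $\Omega(\Pi(n))\le5$.
\end{thrm}

We work with the multidimensional Selberg sieve of Maynard \cite{MaynardGaps} and Tao, in the form given by Polymath \cite{Polymath}. As in \cite{GGPY,MaynardK,Lewulis1}, we estimate the weight of those $n$ for which one function has exactly $r$ prime factors. Suppose that the weight is the square of a sum over divisors $d_i\mid L_i(n)$. The Bombieri--Vinogradov theorem gives this estimate for $L_1$ if $d_2d_3<N^{1/4}$. A single weight serving all three functions must therefore satisfy three such conditions. The $\epsilon$-trick of \cite{Polymath}, which also rests on the positivity of a square, relaxes them somewhat and was applied to almost-primes in \cite{Lewulis2}.

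We use three different divisor sums $\xi_1,\xi_2,\xi_3$ instead, and impose on $\xi_i$ only the one of these conditions that belongs to $L_i$. They are linked by the inequality
\begin{equation}\label{eq:Cauchy}
(\xi_1+\xi_2+\xi_3)^2\le(Y_1+Y_2+Y_3)\Bigl(\frac{\xi_1^2}{Y_1}+\frac{\xi_2^2}{Y_2}+\frac{\xi_3^2}{Y_3}\Bigr),
\end{equation}
where $Y_i>0$ depends on the factorisation of $L_i(n)$. The left side contains no $Y_i$, so it can be summed over $n$ as long as $d_1d_2d_3<N^{1/2}$.

To state the resulting criterion, for $\kappa\in\{1,2\}$ put
\[
\mathcal R_\kappa=\Bigl\{(t_1,t_2,t_3)\in[0,\infty)^3:\ t_2+t_3\le\frac\kappa4,\quad t_1+t_2+t_3\le\frac{\kappa+1}4\Bigr\}.
\]
The bound $3/4$ in the case $\kappa=2$ is the one used under $\GEH$ in \cite{Polymath}. Let
\[
Q_1(t)=1,\qquad Q_2(t)=1-2t,\qquad Q_3(t)=1-6t+6t^2.
\]
For a real square-integrable function $F$ supported on $\mathcal R_\kappa$, define
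\begin{align*}
I&=\iiint F(t_1,t_2,t_3)^2\,dt_1dt_2dt_3,\\
K&=\iiint F(t_1,t_2,t_3)F(t_2,t_3,t_1)\,dt_1dt_2dt_3,\\
J_r&=(2r-1)\iint\Bigl(\int F(t_1,t_2,t_3)Q_r(t_1)\,dt_1\Bigr)^2dt_2dt_3\qquad(r=1,2,3).
\end{align*}

\begin{prpstn}\label{prpstn:Main}
Let $\kappa=1$, or let $\kappa=2$ and assume $\GEH$. Let $y_1\ge y_2\ge y_3\ge y_4>0$ and $C\ge2y_1+y_4$. Suppose that some $F$ as above satisfies
\begin{equation}\label{eq:Criterion}
\frac{I+2K}{C}>\frac{I}{y_4}-\sum_{r=1}^3\Bigl(\frac1{y_4}-\frac1{y_r}\Bigr)J_r.
\end{equation}
Then there is a $\delta>0$ with the following property. For any admissible triple and all large $N$, there are $\gg N/(\log N)^3$ integers $n\in(N,2N]$ such that $\Pi(n)$ is a product of distinct primes larger than $N^\delta$, each $\Omega(L_i(n))$ lies in $\{1,2,3\}$, and
\begin{equation}\label{eq:Conclusion}
y_{\Omega(L_1(n))}+y_{\Omega(L_2(n))}+y_{\Omega(L_3(n))}>C.
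\end{equation}
\end{prpstn}

We deduce both theorems from this. Write
\begin{equation}\label{eq:vz}
v=\kappa+1-4(t_2+t_3),\qquad z=\kappa+1-4(t_1+t_2+t_3).
\end{equation}
The table gives our choices, with $F=0$ outside $\mathcal R_\kappa$. The integrals are evaluated exactly in Section \ref{sec:Integrals}.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\kappa=1&\kappa=2\\\hline
(y_1,y_2,y_3,y_4)&(3,3,2,1)&(5,4,3,2)\\
C&7&12\\
F&3z^2+3(v-1)z+1&(v+1)z\\\hline
64I&\frac{3137}{210}=14.93809\ldots&\frac{2332}{63}=37.01587\ldots\\
64K&\frac{5471}{420}=13.02619\ldots&\frac{88379}{2520}=35.07103\ldots\\
64J_1&\frac{11377}{2688}=4.23251\ldots&\frac{6409}{420}=15.25952\ldots\\
64J_2&\frac{125533}{17920}=7.00518\ldots&\frac{38317}{2160}=17.73935\ldots\\
64J_3&\frac{60745939}{18923520}=3.21007\ldots&\frac{2526721}{709632}=3.56060\ldots
\end{array}
\]
For $\kappa=1$ we get
\[
64\cdot\frac{I+2K}{7}=5.8557\ldots,\qquad 64\Bigl(I-\frac{2J_1}3-\frac{2J_2}3-\frac{J_3}2\Bigr)=5.8412\ldots,
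\]
so \eqref{eq:Criterion} holds. The sum in \eqref{eq:Conclusion} exceeds 7 only if at least two of its terms equal 3, that is, only if two of the $L_i(n)$ have at most two prime factors. This gives Theorem \ref{thrm:Main}.

For $\kappa=2$ we get
\[
64\cdot\frac{I+2K}{12}=8.9298\ldots,\qquad 64\Bigl(\frac I2-\frac{3J_1}{10}-\frac{J_2}4-\frac{J_3}6\Bigr)=8.9018\ldots.
\]
Now $y_r=6-r$, so \eqref{eq:Conclusion} reads $18-\Omega(\Pi(n))>12$. This gives Theorem \ref{thrm:GEH}.

\section{Proof of Proposition \ref{prpstn:Main}}
Let $W$ be the product of the primes up to $\log\log\log N$. Admissibility gives $(a_i,b_i)=1$, and so $a_ib_j-a_jb_i\ne0$ for $i\ne j$. We take $N$ so large that every prime factor of these three determinants and of $a_1a_2a_3$ divides $W$. Choose $n_0$ with $(\Pi(n_0),W)=1$, and let $\sum^*$ denote summation over
\[
N<n\le2N,\qquad n\equiv n_0\pmod W.
\]
For these $n$ the numbers $L_1(n),L_2(n),L_3(n),W$ are pairwise coprime. All estimates below are uniform in $n_0$. We put
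\[
B=\frac{\phi(W)}{W}\log N,\qquad X=\frac{N}{WB^3}.
\]

The quantities $I,K,J_r$ are continuous functions of $F\in L^2(\mathcal R_\kappa)$, and \eqref{eq:Criterion} is a strict inequality. By density we may therefore assume that $F$ is a finite sum
\begin{equation}\label{eq:Tensor}
F(t_1,t_2,t_3)=\sum_jF_{j,1}(t_1)F_{j,2}(t_2)F_{j,3}(t_3),
\end{equation}
where the $F_{j,i}$ are smooth and non-zero, and each product is supported on a closed box in the interior of $\mathcal R_\kappa$. For $t\ge0$ let $f_{j,i}(t)=\int_t^\infty F_{j,i}(u)\,du$. Reading the subscripts of $L$ and $\xi$ modulo 3, we define
\begin{align}
\lambda_f(m)&=\sum_{d\mid m}\mu(d)f\Bigl(\frac{\log d}{\log N}\Bigr),\\
\xi_i(n)&=\sum_j\lambda_{f_{j,1}}(L_i(n))\,\lambda_{f_{j,2}}(L_{i+1}(n))\,\lambda_{f_{j,3}}(L_{i+2}(n)).\label{eq:xi}
\end{align}

Let $0<\delta<1/3$ be a constant to be chosen. For $r\in\{1,2,3\}$ let $\mathcal E_r$ be the set of products of $r$ distinct primes, all larger than $N^\delta$. Put $Y(m)=y_r$ for $m\in\mathcal E_r$, and $Y(m)=y_4$ if $m$ lies in none of these three sets. The sum we study is
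\begin{equation}\label{eq:S}
S=\sumstar_n\Biggl(\frac{(\xi_1(n)+\xi_2(n)+\xi_3(n))^2}{C}-\sum_{i=1}^3\frac{\xi_i(n)^2}{Y(L_i(n))}\Biggr).
\end{equation}
By \eqref{eq:Cauchy}, the term corresponding to $n$ can be positive only if
\begin{equation}\label{eq:Good}
Y(L_1(n))+Y(L_2(n))+Y(L_3(n))>C.
\end{equation}
Expanding the square and inserting the definition of $Y$, we have
\begin{equation}\label{eq:Split}
S=\Bigl(\frac1C-\frac1{y_4}\Bigr)S_1+\frac2CS_2+\sum_{r=1}^3\Bigl(\frac1{y_4}-\frac1{y_r}\Bigr)S_{3,r},
\end{equation}
where
\begin{align*}
S_1&=\sum_{i=1}^3\sumstar_n\xi_i(n)^2,\\
S_2&=\sum_{i=1}^3\sumstar_n\xi_i(n)\xi_{i+1}(n),\\
S_{3,r}&=\sum_{i=1}^3\sumstar_n\mathbf 1_{\mathcal E_r}(L_i(n))\,\xi_i(n)^2.
\end{align*}
The next proposition collects the estimates we need.

\begin{prpstn}\label{prpstn:Sums}
Let $\kappa=1$, or let $\kappa=2$ and assume $\GEH$. Let $F$ be as in \eqref{eq:Tensor} and let $\epsilon>0$. If $\delta$ is small enough in terms of $F$ and $\epsilon$, then as $N\to\infty$
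\begin{align*}
S_1&=(3I+o(1))X,\\
S_2&=(3K+o(1))X,\\
S_{3,r}&\ge(3J_r-\epsilon+o(1))X\qquad(r=1,2,3).
\end{align*}
\end{prpstn}

Granting this, we finish the proof of Proposition \ref{prpstn:Main}. The coefficients of the $S_{3,r}$ in \eqref{eq:Split} are non-negative. Hence \eqref{eq:Criterion} gives $S\gg X$ for large $N$, once $\epsilon$ and $\delta$ have been chosen small enough. This choice does not depend on the triple.

Suppose that $n$ makes a positive contribution to \eqref{eq:S}. Since $C\ge2y_1+y_4$, the inequality \eqref{eq:Good} forces every $L_i(n)$ to lie in $\mathcal E_1\cup\mathcal E_2\cup\mathcal E_3$. The $L_i(n)$ are pairwise coprime, so $n$ has all the required properties. Moreover each $L_i(n)$ has at most 8 divisors, so the contribution of $n$ is $O(1)$. The class $n_0\pmod W$ therefore contains $\gg X$ suitable integers.

Let $\rho(p)$ be the number of roots of $\Pi$ modulo $p$, so that $\rho(p)\le\min(3,p-1)$. The number of choices for $n_0\pmod W$ is
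\[
W\prod_{p\mid W}\Bigl(1-\frac{\rho(p)}p\Bigr)\gg W\Bigl(\frac{\phi(W)}W\Bigr)^3.
\]
Summing over them gives $\gg N/(\log N)^3$ integers, as required.

\section{Proof of Proposition \ref{prpstn:Sums}}
For a smooth compactly supported $f:[0,\infty)\to\mathbb R$, let $\sigma(f)$ be the supremum of its support. The upper corner of each box in \eqref{eq:Tensor} lies in the interior of $\mathcal R_\kappa$, and so
\begin{equation}\label{eq:Supports}
\sigma(f_{j,2})+\sigma(f_{j,3})<\frac\kappa4,\qquad \sigma(f_{j,1})+\sigma(f_{j,2})+\sigma(f_{j,3})<\frac{\kappa+1}4.
\end{equation}
In the two lemmas below, $f_i,g_i$ ($1\le i\le3$) are fixed smooth functions with $\sigma(f_i),\sigma(g_i)<1$, and we abbreviate
\[
\sigma_i=\sigma(f_i)+\sigma(g_i),\qquad c_i=\int_0^1f_i'(t)g_i'(t)\,dt,\qquad w_i(n)=\lambda_{f_i}(L_i(n))\lambda_{g_i}(L_i(n)).
\]

The first lemma is \cite[Theorem 3.6]{Polymath}, stated for general linear functions in \cite[Section 2]{Lewulis2}.

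\begin{lmm}\label{lmm:Polymath}
Suppose either that $\sigma_1+\sigma_2+\sigma_3<1$, or that $\GEH$ holds and some two of the $\sigma_i$ have sum less than $1$. Then
\[
\sumstar_nw_1(n)w_2(n)w_3(n)=(c_1c_2c_3+o(1))X.
\]
\end{lmm}

Inserting \eqref{eq:xi} writes $S_1$ and $S_2$ as finite sums of expressions of this shape. By \eqref{eq:Supports}, each has $\sigma_1+\sigma_2+\sigma_3<(\kappa+1)/2$. If $\kappa=1$, this is the first hypothesis of the lemma. If $\kappa=2$, the two smallest $\sigma_i$ have sum less than 1, which gives the second. Since $f_{j,i}'=-F_{j,i}$, the main terms add up to give
\[
\sumstar_n\xi_i(n)^2=(I+o(1))X,\qquad\sumstar_n\xi_i(n)\xi_{i+1}(n)=(K+o(1))X
\]
for each $i$. This proves the estimates for $S_1$ and $S_2$.

We turn to $S_{3,r}$. Let
\[
\Delta_r(\delta)=\{\mathbf x\in[\delta,1]^r:x_1+\dots+x_r=1\},
\]
with the measure $d\mathbf x=dx_1\cdots dx_{r-1}$ (a unit point mass if $r=1$). For $U\subseteq\{1,\dots,r\}$ write $x_U=\sum_{l\in U}x_l$, and put
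\[
D_{\mathbf x}f=\sum_{U\subseteq\{1,\dots,r\}}(-1)^{|U|}f(x_U).
\]
The second lemma follows the arguments of \cite[Section 4]{Polymath}. We give the proof, since it matters here that $\sigma_1$ does not enter the hypothesis.

\begin{lmm}\label{lmm:Er}
Let $\kappa=1$, or let $\kappa=2$ and assume $\GEH$. If $\sigma_2+\sigma_3<\kappa/2$, then for $r\in\{1,2,3\}$
\[
\sumstar_n\mathbf 1_{\mathcal E_r}(L_1(n))\,w_1(n)w_2(n)w_3(n)=(c\,c_2c_3+o(1))X,
\]
where
\[
c=\frac1{r!}\int_{\Delta_r(\delta)}(D_{\mathbf x}f_1)(D_{\mathbf x}g_1)\frac{d\mathbf x}{x_1\cdots x_r}.
\]
\end{lmm}

\begin{proof}
The function $\Phi(\mathbf x)=(D_{\mathbf x}f_1)(D_{\mathbf x}g_1)$ is symmetric, bounded and Lipschitz on $[0,\infty)^r$. For $L_1(N)<m\le L_1(2N)$ let
\[
\beta(m)=\frac1{r!}\sum_{\substack{p_1\cdots p_r=m\\p_1,\dots,p_r>N^\delta}}\Phi\Bigl(\frac{\log p_1}{\log N},\dots,\frac{\log p_r}{\log N}\Bigr),
\]
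and let $\beta(m)=0$ for other $m$. Then $\beta\ll1$, and $\beta(L_1(n))=\mathbf 1_{\mathcal E_r}(L_1(n))w_1(n)$ unless $p^2\mid L_1(n)$ for some $p>N^\delta$. There are $O(N^{1-\delta})$ such exceptions. By the divisor bound it is therefore enough to evaluate
\[
T=\sumstar_n\beta(L_1(n))w_2(n)w_3(n).
\]
Summing over $p_r$ by the prime number theorem, and over the other primes by partial summation, we find
\begin{equation}\label{eq:Mass}
\sum_m\beta(m)=(c+o(1))\frac{a_1N}{\log N}.
\end{equation}

Fix $\vartheta$ with $\sigma_2+\sigma_3<\vartheta<\kappa/2$, and put
\[
E(q)=\max_{(a,q)=1}\Biggl|\sum_{m\equiv a\ (\mathrm{mod}\ q)}\beta(m)-\frac1{\phi(q)}\sum_m\beta(m)\Biggr|.
\]
We claim that for every fixed $A>0$
\begin{equation}\label{eq:BV}
\sum_{q\le N^\vartheta}E(q)\ll N(\log N)^{-A}.
\end{equation}
For $r=1$, the function $\beta$ is $f_1(0)g_1(0)$ times the indicator function of the primes in an interval. The claim is then the Bombieri--Vinogradov theorem if $\kappa=1$. If $\kappa=2$ it is the Elliott--Halberstam conjecture, which follows from $\GEH$ by \cite[Proposition 2.7]{Polymath}.

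For $r\ge2$ let $\eta=(\log N)^{-A-1}$. Starting from $N^\delta$, divide the range of each $p_l$ into intervals $(P,(1+\eta)P]$. Discard the boxes on which the product does not lie wholly in $(L_1(N),L_1(2N)]$, and on each remaining box replace $\Phi$ by one of its values. This changes $\beta$ by $O(1)$ on two intervals of length $O(\eta N)$ and by $O(\eta)$ on the rest of its range. The left side of \eqref{eq:BV} thus changes by $O(\eta N\log N+N^\vartheta)$, which is acceptable.

There remain $(\log N)^{O_A(1)}$ boxes. Each contributes a bounded multiple of a convolution of $r$ indicator functions of primes in intervals above $N^\delta$. By the Siegel--Walfisz theorem, $\GEH[\vartheta]$ applies to these convolutions and saves any power of $\log N$. When $\kappa=1$ we have $\vartheta<1/2$, so this step is unconditional. Finally, $q$ has $O(1)$ prime factors above $N^\delta$, so removing the condition $(m,q)=1$ from the expected term costs $O(N^{1-\delta}/\phi(q))$. This proves \eqref{eq:BV}.

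Now expand $w_2(n)w_3(n)$ as a sum over $d_i,e_i\mid L_i(n)$ for $i=2,3$. Only square-free $d_i,e_i$ with $[d_2,e_2]$, $[d_3,e_3]$ and $W$ pairwise coprime contribute. Put $q=[d_2,e_2][d_3,e_3]\le N^{\sigma_2+\sigma_3}$. The congruence conditions on $n$ are equivalent to $m=L_1(n)$ lying in a single class modulo $a_1Wq$. This class is reduced, because the $L_i(n)$ and $W$ are pairwise coprime and every prime factor of $a_1$ divides $W$. The latter fact also gives $\phi(a_1Wq)=a_1\phi(W)\phi(q)$. Each $q$ arises at most $\tau(q)^3$ times, and so
\[
T=\frac{H}{a_1\phi(W)}\sum_m\beta(m)+O\Biggl(\sum_{q\le N^\vartheta}\tau(q)^3E(q)\Biggr),
\]
where, with the coprimality conditions above,
\[
H=\sum_{d_2,e_2,d_3,e_3}\ \prod_{i=2}^3\frac{\mu(d_i)\mu(e_i)}{\phi([d_i,e_i])}f_i\Bigl(\frac{\log d_i}{\log N}\Bigr)g_i\Bigl(\frac{\log e_i}{\log N}\Bigr).
\]
By \cite[Lemma 4.1]{Polymath} we have $H=(c_2c_3+o(1))B^{-2}$. With \eqref{eq:Mass}, this makes the main term $(c\,c_2c_3+o(1))X$. The error term is $o(X)$ by Cauchy's inequality, \eqref{eq:BV} and the trivial bound $E(q)\ll N/\phi(q)$.
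\end{proof}

By the first inequality in \eqref{eq:Supports}, Lemma \ref{lmm:Er} applies to every term in the expansion of $\xi_1(n)^2$. After a cyclic relabelling of the $L_i$ it applies to $\xi_2(n)^2$ and $\xi_3(n)^2$ in the same way. To collect the main terms, note that
\[
D_{\mathbf x}f_{j,1}=\int_0^1F_{j,1}(t)\chi_{\mathbf x}(t)\,dt,\qquad\text{where}\quad\chi_{\mathbf x}(t)=\sum_{U:\ x_U\le t}(-1)^{|U|}.
\]
Hence $S_{3,r}=(3\widetilde J_r(\delta)+o(1))X$, with
\begin{align*}
\widetilde J_r(\delta)&=\frac1{r!}\iint\int_{\Delta_r(\delta)}\frac{G(\mathbf x;t_2,t_3)^2}{x_1\cdots x_r}\,d\mathbf x\,dt_2dt_3,\\
G(\mathbf x;t_2,t_3)&=\int_0^1F(t,t_2,t_3)\chi_{\mathbf x}(t)\,dt.
\end{align*}
By monotone convergence $\widetilde J_r(\delta)\to\widetilde J_r(0)$ as $\delta\to0$. It remains to show that $\widetilde J_r(0)\ge J_r$.

For $0<t<1$ we have
\begin{equation}\label{eq:Legendre}
\int_{\Delta_r(0)}\chi_{\mathbf x}(t)\,d\mathbf x=\frac{Q_r(t)}{(r-1)!}.
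\end{equation}
Indeed, the left side is $1$ for $r=1$ and $1-2t$ for $r=2$. For $r=3$, the sets $U$ of sizes $0,1,2$ contribute $\frac12$, $-\frac32(2t-t^2)$ and $\frac32t^2$ respectively. Also $\int_{\Delta_r(0)}x_1\cdots x_r\,d\mathbf x=1/(2r-1)!$. Cauchy's inequality and \eqref{eq:Legendre} now give
\begin{align*}
\frac1{r!}\int_{\Delta_r(0)}\frac{G(\mathbf x;t_2,t_3)^2}{x_1\cdots x_r}\,d\mathbf x&\ge\frac{(2r-1)!}{r!}\Biggl(\int_{\Delta_r(0)}G(\mathbf x;t_2,t_3)\,d\mathbf x\Biggr)^2\\
&=\frac{(2r-1)!}{r!\,(r-1)!^2}\Biggl(\int_0^1F(t,t_2,t_3)Q_r(t)\,dt\Biggr)^2.
\end{align*}
For $r=1,2,3$ the last constant equals $1,3,5$, that is, $2r-1$. Integrating over $t_2$ and $t_3$ gives $\widetilde J_r(0)\ge J_r$, which completes the proof of Proposition \ref{prpstn:Sums}.

\section{Evaluation of the integrals}\label{sec:Integrals}
Both choices of $F$ are polynomials $P(z,v)$ in the variables \eqref{eq:vz}, which range over $1\le v\le\kappa+1$ and $0\le z\le v$. Put
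\[
M_r(v)=\int_0^vP(z,v)Q_r\Bigl(\frac{v-z}4\Bigr)dz.
\]
A change of variables, with $v'=\kappa+1-4(t_1+t_3)$ in the case of $K$, gives
\begin{align}
64I&=\int_1^{\kappa+1}(\kappa+1-v)\int_0^vP(z,v)^2\,dz\,dv,\nonumber\\
64J_r&=\frac{2r-1}4\int_1^{\kappa+1}(\kappa+1-v)M_r(v)^2\,dv,\nonumber\\
64K&=\int_1^{\kappa+1}\!\!\int_1^{\kappa+1}\!\!\int_{\max(0,\,v+v'-\kappa-1)}^{\min(v,v')}P(z,v)P(z,v')\,dz\,dv\,dv'.\label{eq:K}
\end{align}
We express $I$ and $J_r$ through the moments
\[
m_j=\int_1^{\kappa+1}(\kappa+1-v)v^j\,dv=\frac{(\kappa+1)^{j+2}-1-\kappa(j+2)}{(j+1)(j+2)}.
\]

First let $\kappa=1$ and $P=3z^2+3(v-1)z+1$. Then $m_1,\dots,m_{10}$ are
\[
\tfrac23,\quad\tfrac{11}{12},\quad\tfrac{13}{10},\quad\tfrac{19}{10},\quad\tfrac{20}7,\quad\tfrac{247}{56},\quad\tfrac{251}{36},\quad\tfrac{1013}{90},\quad\tfrac{1018}{55},\quad\tfrac{1361}{44},
\]
and
\begin{align*}
M_1&=\tfrac52v^3-\tfrac32v^2+v,\\
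M_2&=-\tfrac38v^4+\tfrac{11}4v^3-\tfrac74v^2+v,\\
M_3&=\tfrac{21}{160}v^5-\tfrac{39}{32}v^4+\tfrac{27}8v^3-\tfrac94v^2+v.
\end{align*}
Therefore
\begin{align*}
64I&=\tfrac{93}{10}m_5-\tfrac{21}2m_4+8m_3-3m_2+m_1=\tfrac{3137}{210},\\
64J_1&=\tfrac14\bigl(\tfrac{25}4m_6-\tfrac{15}2m_5+\tfrac{29}4m_4-3m_3+m_2\bigr)=\tfrac{11377}{2688},\\
64J_2&=\tfrac34\bigl(\tfrac9{64}m_8-\tfrac{33}{16}m_7+\tfrac{71}8m_6-\tfrac{83}8m_5+\tfrac{137}{16}m_4-\tfrac72m_3+m_2\bigr)=\tfrac{125533}{17920},\\
64J_3&=\tfrac54\bigl(\tfrac{441}{25600}m_{10}-\tfrac{819}{2560}m_9+\tfrac{12141}{5120}m_8-\tfrac{5643}{640}m_7+\tfrac{1371}{80}m_6\\
&\qquad\qquad-\tfrac{141}8m_5+\tfrac{189}{16}m_4-\tfrac92m_3+m_2\bigr)=\tfrac{60745939}{18923520}.
\end{align*}
The integrand in \eqref{eq:K} is
\[
9z^4+9(v+v'-2)z^3+\bigl(9(v-1)(v'-1)+6\bigr)z^2+3(v+v'-2)z+1,
\]
and integrating these five terms in turn gives
\[
64K=\tfrac{171}{35}+\tfrac{279}{70}+\tfrac{104}{35}+\tfrac{17}{20}+\tfrac13=\tfrac{5471}{420}.
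\]

Now let $\kappa=2$ and $P=(v+1)z$. Then
\[
M_1=\tfrac12(v+1)v^2,\qquad M_2=\bigl(1-\tfrac v6\bigr)M_1,\qquad M_3=\bigl(1-\tfrac v4\bigr)^2M_1.
\]
Put $\ell_j=m_j+2m_{j+1}+m_{j+2}$. The numbers $\ell_3,\dots,\ell_8$ are
\[
\tfrac{2332}{21},\quad\tfrac{25636}{105},\quad\tfrac{35188}{63},\quad\tfrac{415468}{315},\quad\tfrac{1581556}{495},\quad\tfrac{86924}{11},
\]
and we obtain
\begin{align*}
64I&=\tfrac13\ell_3=\tfrac{2332}{63},\\
64J_1&=\tfrac1{16}\ell_4=\tfrac{6409}{420},\\
64J_2&=\tfrac3{16}\bigl(\ell_4-\tfrac13\ell_5+\tfrac1{36}\ell_6\bigr)=\tfrac{38317}{2160},\\
64J_3&=\tfrac5{16}\bigl(\ell_4-\ell_5+\tfrac38\ell_6-\tfrac1{16}\ell_7+\tfrac1{256}\ell_8\bigr)=\tfrac{2526721}{709632}.
\end{align*}
Finally,
\begin{align*}
64K&=\frac13\int_1^3\!\!\int_1^3(v+1)(v'+1)\bigl(\min(v,v')^3-\max(0,v+v'-3)^3\bigr)\,dv\,dv'\\
&=\tfrac13\bigl(\tfrac{8852}{35}-\tfrac{124069}{840}\bigr)=\tfrac{88379}{2520}.
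\end{align*}
These are the values used in Section 2, so Theorems \ref{thrm:Main} and \ref{thrm:GEH} are proved.

\end{document}
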